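\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Linf}{$L_\infty$}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Div}{div}

\title{Poincar\'e duality and the enveloping algebra of an \Linf-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  By perturbing the explicit contraction of the cobar construction
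  $\Omega CL$ onto the symmetric algebra $SL$, we compute the dualizing
  complex of $\Omega CL$ for every \Linf-algebra $L$ with
  finite-dimensional cohomology. It is the line on which $L$ acts
  through the divergence of the Chevalley--Eilenberg differential. This
  proves a conjecture of Lazarev and Tang. It also determines for which
  of these $L$ the algebra $\Omega CL$ is smooth, and for which it is
  Calabi--Yau.
\end{abstract}

If $L$ is a Lie algebra of dimension $n$ over a field $\F$ of
characteristic zero, the cohomology of $\RHom_{UL}(\F,UL)$ is a line in
degree $n$, on which $x\in L$ acts by the trace of $\ad(x)$. This fact
underlies the Poincar\'e duality of Koszul \cite{Koszul} and Hazewinkel
\cite{Hazewinkel} between the cohomology of $L$ and its twisted
homology.

When $L$ is an \Linf-algebra, the place of $UL$ is taken by the cobar
construction $U=\Omega CL$ of the Chevalley--Eilenberg coalgebra. The
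right $U$-module $\RHom_U(\F,U)$ is called its dualizing
complex. Lazarev and Tang \cite{LT} show that its cohomology is still a
line, provided that $H(L)$ is finite-dimensional. (For models of simply
connected spaces, this goes back to F\'elix, Halperin and Thomas
\cite{FHT}.) This does not determine the module. Every
Chevalley--Eilenberg cocycle $\chi$ of degree $1$ defines a
one-dimensional module $\F_\chi$, and $\chi$ may have components of
every arity.

For finite-dimensional $L$, there is a distinguished cocycle, the
divergence $\nabla$ of the Chevalley--Eilenberg differential. Lazarev
and Tang conjecture \cite[Introduction and Conjecture~5.25]{LT} that
\[
  \RHom_U(\F,U)\cong s^{-d}\,\F_\nabla
\]
for a suitable integer $d$. They state this in Koszul dual form: the
derived dual of the comodule $CL$ is a shift of its twist by
$\nabla$. They prove it for graded Lie algebras (compare Chemla
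\cite{Chemla}), and obtain a similar result for connective differential
graded (dg) Lie algebras. Using residues of Laurent series, they also
obtain partial results for \Linf-algebras under additional hypotheses.

We prove the conjecture in general (Theorem~\ref{main} and
Corollary~\ref{comodule}). As in \cite{LT}, the divergence enters
through integration by parts for the residue. To connect the residue
with the dualizing complex, we use the \v{C}ech complex of the even
coordinates on $sL$, following the approach to duality through local
cohomology (see Dwyer, Greenlees and Iyengar \cite{DGI}). The
difficulty is that these coordinates are not cocycles, so that the
effect of inverting them cannot be read off from cohomology.

This is overcome by means of the Poincar\'e--Birkhoff--Witt theorem for
\Linf-algebras. Baranovsky \cite{Baranovsky} contracted $\Omega CL$
onto $SL$ by homological perturbation theory, and Getzler
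\cite{Getzler} made the contraction explicit, using a homotopy of
de~Wilde and Lecomte \cite{dWL}. We complete the terms of the \v{C}ech
complex in such a way that this contraction may be perturbed twice
more. The first perturbation replaces each term by a deformation of a
Koszul complex, and the second contracts the result.

The same argument computes the bimodule dual of $U$, extending a
theorem of Yekutieli \cite{Yekutieli} on Lie algebras. It also gives a
criterion for a finite-dimensional $L$-module to be perfect
(Theorem~\ref{perfect}). In particular, $U$ is a smooth Calabi--Yau
algebra exactly when $L$ is unimodular and its minimal model is
elliptic, in a sense modelled on that of Halperin \cite{Halperin}. No
assumption of nilpotence or connectivity is made.

\subsection*{Summary of Paper}

\S1 defines the divergence of an \Linf-algebra.

\S2 recalls the complexes that compute cohomology over $\Omega CL$, and
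the modules attached to a cocycle.

\S3 records what we need about the contraction of $\Omega CL$ onto $SL$.

\S4 introduces Laurent cochains, and proves Poincar\'e duality for
minimal \Linf-algebras. The conjecture of Lazarev and Tang is deduced
in \S5.

\S6 applies the duality to perfect modules, to Calabi--Yau algebras and
to Lie superalgebras.

\section{The divergence of an \Linf-algebra}

Throughout, $\F$ has characteristic zero, differentials have degree
$1$, and $(sV)^i=V^{i+1}$. Algebras are unital and coalgebras are
counital. An \Linf-structure on $L$ is a codifferential on the
coalgebra $\Lambda L=\bigoplus_{k\ge0}S^k(sL)$ that vanishes on
$S^0(sL)$. We write $CL$ for the resulting dg coalgebra, and
\[
  A=\Hom(CL,\F)
\]
for the dual dg commutative algebra, with differential $Q$.

Suppose that $L$ is finite-dimensional, with homogeneous basis
$\{e_\alpha\}$. The dual coordinates $z_\alpha$ on $sL$ have degree
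$1-|e_\alpha|$. They generate a free graded commutative algebra $P$,
and we call the polynomial degree of an element of $P$ its
\emph{order}.

Let $N=\bigoplus_{j\in\Z}N_j$ be a graded vector space with a second
grading by order, and let $W$ be a graded vector space. We denote by
$N\ho W$ the graded vector space whose elements of degree $k$ are the
formal sums
\[
  \sum_{j\ge j_0}w_j ,\qquad w_j\in(N_j\otimes W)^k ,
\]
where $j_0$ may depend on the sum. Thus $A=P\ho\F$, and more generally
$\Hom(CL,W)=P\ho W$. We have $Q=Q_1+Q_2+\cdots$, where the derivation
$Q_k$ is dual to the $k$-linear bracket, and raises order by $k-1$. We
call $L$ minimal if $Q_1=0$.

Let $\partial_\alpha$ be the left derivative with respect to
$z_\alpha$. The divergence of a continuous derivation
$X=\sum_\alpha X^\alpha\partial_\alpha$ of $A$ is
\[
  \Div X=\sum_\alpha(-1)^{|z_\alpha|(|X|+1)}\,\partial_\alpha X^\alpha .
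\]
It is independent of the basis, and satisfies the standard identity
\begin{equation}
  \label{cocycle}
  \Div[X,Y]=X\Div Y-(-1)^{|X||Y|}\,Y\Div X .
\end{equation}
Taking $X=Y=Q$, we see that $\Div Q=\sum_\alpha\partial_\alpha Q^\alpha$
is a cocycle of degree $1$. Since $z_\alpha$ and $Q^\alpha$ have
opposite parity, the Leibniz rule gives
\begin{equation}
  \label{parts}
  (Q+\Div Q)\,w=\sum_\alpha\partial_\alpha(Q^\alpha w) .
\end{equation}

The following lemma is well known (see Gran{\aa}ker \cite{Granaker},
and Braun and Lazarev \cite{BL}, for unimodular \Linf-algebras).

\begin{lemma}
  \label{invariance}
  The class of $\Div Q$ in $H^1(A)$ is invariant under
  \Linf-isomorphisms.
\end{lemma}
\begin{proof}
  We may assume that the linear part of the isomorphism is the
  identity. It then acts on $A$ as $e^X$, where $X$ is a derivation of
  degree $0$ that raises order. Let $Q(t)=e^{tX}Qe^{-tX}$. By
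  \eqref{cocycle},
  \[
    \frac{d}{dt}\,e^{-tX}\Div Q(t)=-e^{-tX}Q(t)\Div X
    =-Q\bigl(e^{-tX}\Div X\bigr) .
  \]
  In each order, both sides are polynomials in $t$, and we integrate
  from $0$ to $1$.
\end{proof}

Every \Linf-algebra $L$ is \Linf-isomorphic to a direct sum
$L_{\min}\oplus K$, where $L_{\min}$ is a minimal \Linf-algebra with
underlying space $H(L)$, and $K$ is an acyclic complex with vanishing
brackets (Kontsevich \cite[\S4]{Kontsevich}). If $H(L)$ is
finite-dimensional, we fix such a decomposition, and denote by
$\nabla\in A^1$ the pullback of the divergence of $L_{\min}$.

If $L$ itself is finite-dimensional, the divergence of the differential
of $K$ is a constant of degree $1$, hence zero. By
Lemma~\ref{invariance}, $\nabla$ is then cohomologous to $\Div Q$.

\begin{definition}
  An \Linf-algebra $L$ with finite-dimensional cohomology is
  \textbf{unimodular} if $\nabla$ is exact. Its \textbf{formal
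    dimension} is
  \begin{equation}
    \label{dimension}
    d=\sum_{|e_\alpha|\text{ even}}(1-|e_\alpha|)
    +\sum_{|e_\alpha|\text{ odd}}|e_\alpha| ,
  \end{equation}
  where $\{e_\alpha\}$ is a homogeneous basis of $H(L)$.
\end{definition}

\section{Modules over the cobar construction}

Let $L$ be any \Linf-algebra. The dg algebra $U=\Omega CL$ is the
tensor algebra on $\bigoplus_{k\ge1}s^{-1}S^k(sL)$, and we call the
elements of this subspace its generators. Modules are dg modules, and
left modules unless otherwise stated. The universal twisting cochain
$\tau$ is an element of degree $1$ of the convolution algebra
$\Hom(CL,U)$, satisfying
\begin{equation}
  \label{MC}
  \partial\tau+\tau^2=0 .
\end{equation}
Here and below, $\partial$ is the differential induced on a space
$\Hom(CL,M)$ by those of $CL$ and $M$.

The twisted tensor product $U\otimes CL\otimes U$ is the cone of the
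inclusion into $U\otimes U$ of the kernel of the product map. It is a
semifree resolution of the bimodule $U$. Writing
$U^e=U\otimes U^{\mathrm{op}}$, we obtain
\begin{align}
  \label{Hochschild}
  \RHom_{U^e}(U,B) &= \bigl(\Hom(CL,B),\partial+[\tau,-]\bigr) , \\
  \label{cochains}
  \RHom_U(\F,M) &= \bigl(\Hom(CL,M),\partial+\tau\bigr) ,
\end{align}
for a bimodule $B$ and a module $M$. If $M$ and $M'$ are both left
modules or both right modules, the complex \eqref{Hochschild} with
$B=\Hom(M,M')$ computes $\RHom(M,M')$. The constant term of a cocycle
is the underlying map of complexes. For this material, see Positselski
\cite[\S6]{Positselski}.

Since $CL$ is cocommutative, $U$ is a dg Hopf algebra whose generators
are primitive. We may therefore form tensor products of modules. A
bimodule $B$ gives a module $B_{\ad}$, on which the generators act by
graded commutators, and comparison of \eqref{Hochschild} and
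\eqref{cochains} shows that
\begin{equation}
  \label{adjoint}
  \begin{aligned}
    \RHom_{U^e}(U,B) &= \RHom_U(\F,B_{\ad}) , \\
    \RHom_U(M,M') &= \RHom_U(\F,\Hom(M,M')) .
  \end{aligned}
\end{equation}

\begin{lemma}
  \label{free}
  For any module $W$, the tensor product of modules $U\otimes W$ is
  isomorphic to the free module generated by the complex $W$.
\end{lemma}
\begin{proof}
  The map $u\otimes w\mapsto u\cdot(1\otimes w)$ is a morphism from the
  free module to the tensor product. If $u$ is a word in the
  generators, $u\cdot(1\otimes w)$ equals $u\otimes w$ plus terms whose
  first factor is a shorter word. Hence the map is bijective.
\end{proof}

Let $\chi\in A^1$ be a cocycle. It has no constant term, has square
zero, and is graded central in $\Hom(CL,U)$. Thus $\tau+\chi$ satisfies
\eqref{MC}, and there is a unique endomorphism $\sigma_\chi$ of the dg
algebra $U$ that takes $\tau$ to $\tau+\chi$. We have
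$\sigma_\chi\sigma_{\chi'}=\sigma_{\chi+\chi'}$, so $\sigma_\chi$ is an
automorphism. Let $\hat\chi:U\to\F$ be its composition with the
augmentation. Then $\hat\chi$ takes $\tau$ to $\chi$, and
$\sigma_\chi(u)=u+\hat\chi(u)$ for each generator $u$.

Denote by $U_\chi$ the bimodule $U$ with right action twisted by
$\sigma_\chi$, and by $\F_\chi=\F\otimes_UU_\chi$ the right module
defined by $\hat\chi$.

\begin{lemma}
  \label{characters}
  For cocycles $\chi,\chi'\in A^1$, the following are equivalent:
  \begin{enumerate}
  \item $\chi-\chi'$ is exact;
  \item $U_\chi\cong U_{\chi'}$ in the derived category of bimodules;
  \item $\F_\chi\cong\F_{\chi'}$ in the derived category of right
    modules.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Twisting the right actions by $\sigma_{-\chi'}$, we may assume that
  $\chi'=0$. Suppose that $\chi=Q\phi$, where $\phi$ has no constant
  term. The differential of \eqref{Hochschild} for $B=U_\chi$ is
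  $\partial+[\tau,-]-\chi$, in terms of the product of $U$. Hence
  $e^\phi\in A$ is a cocycle, with constant term $1$. The corresponding
  morphism $U\to U_\chi$ is left linear and preserves the class of $1$,
  so it is an isomorphism.

  The second condition implies the third, on applying $\F\Lo_U-$.

  Finally, an isomorphism $\F\to\F_\chi$ is represented by a cocycle
  $a$ of degree $0$ in $(A,Q-\chi)$ with nonzero constant term. Scaling
  this term to $1$, we find that $\chi=Q\log a$.
\end{proof}

\section{Contractions}

A contraction $(X,Y,f,g,h)$ consists of morphisms of complexes
$f:X\to Y$ and $g:Y\to X$ and an operator $h$ of degree $-1$ on $X$,
such that
\[
  fg=1 ,\qquad gf=1-[\delta_X,h] ,\qquad fh=0 ,\qquad hg=0 ,\qquad h^2=0 .
\]
We use the perturbation lemma in the following form (see
\cite[\S3]{Getzler}). If $\delta_X+\mu$ is a differential and
$1+\mu h$ is invertible, then
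\begin{equation}
  \label{HPL}
  f_*=f(1+\mu h)^{-1} ,\qquad g_*=(1+h\mu)^{-1}g ,\qquad
  h_*=h(1+\mu h)^{-1}
\end{equation}
define a contraction of $(X,\delta_X+\mu)$ onto
$(Y,\delta_Y+f_*\mu g)$.

Let $V$ be a complex. The algebras $\Omega\Lambda V$ and $SV$ are
graded by the number of factors from $V$, which we call the
\emph{weight}. Let $f:\Omega\Lambda V\to SV$ be the morphism of
algebras that is the identity on the generators $V=s^{-1}S^1(sV)$ and
vanishes on the other generators. Let $g:SV\to\Omega\Lambda V$ be
symmetrization. By \cite[Theorem~2]{Getzler}, there is a contraction
\begin{equation}
  \label{PBW}
  (\Omega\Lambda V,SV,f,g,h) ,\qquad h=(\rho-\lambda)^{-1}\xi ,
\end{equation}
natural in $V$. Here $\rho$ is multiplication by the weight, $\xi$ is
the dual of the operator of de~Wilde and Lecomte, and $\lambda$ is the
shuffle operator for which $[\delta,\xi]=\rho-\lambda$. All of these
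operators preserve the weight.

The differential of $U=\Omega CL$ is that of $\Omega\Lambda L$ plus an
operator $\mu$, which comes from the brackets of arity at least $2$ and
lowers the weight. Hence $\mu h$ is locally nilpotent, and \eqref{HPL}
applies. The operator $\mu$ vanishes on words in generators of weight
$1$, so $\mu g=0$. We obtain a contraction
\begin{equation}
  \label{PBWL}
  (U,SL,f_*,g,h_*) ,
\end{equation}
in which $SL$ has the differential induced by the complex $L$.

It follows that the inclusion of $L_{\min}$ into $L_{\min}\oplus K$
induces a quasi-isomorphism of cobar constructions, and therefore so
does the projection. In this way, we obtain a quasi-isomorphism of
augmented dg algebras
\begin{equation}
  \label{minimal}
  \Omega CL\longrightarrow\Omega CL_{\min} .
\end{equation}

\begin{lemma}
  \label{weight}
  If $e\in L$ and $v\in S^pL$, then $f_*(e\cdot gv)-ev$ is a sum of
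  terms of weight at most $p$.
\end{lemma}
\begin{proof}
  We have $f(e\cdot gv)=ev$, since $f$ is multiplicative and
  $fg=1$. The element $e\cdot gv$ has weight $p+1$, and
  $f_*-f=\sum_{j\ge1}f(-\mu h)^j$ lowers the weight.
\end{proof}

\section{The Laurent cochains of a minimal \Linf-algebra}

In this section, $L$ is minimal and finite-dimensional, and
$\nabla=\Div Q$. Thus $Q$ raises order. So does multiplication by
$\tau\in P\ho U$, and we fix the signs of the coordinates by requiring
that the component of $\tau$ of order $1$ is
\[
  \tau_1=\sum_\alpha z_\alpha\otimes e_\alpha .
\]
Denote the even coordinates by $x_1,\dots,x_r$, the corresponding odd
basis vectors of $L$ by $e_1,\dots,e_r$, and the odd coordinates by
$\theta_1,\dots,\theta_n$.

For $I\subset\{1,\dots,r\}$, let $P_I=P[x_i^{-1}\mid i\in I]$. Let $E$
be the quotient of $P_{\{1,\dots,r\}}$ by the span of the monomials in
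which some $x_i$ has nonnegative exponent. These spaces are graded by
order, and the derivations $Q_k$ and $\partial_\alpha$ act on them. The
\v{C}ech sequence
\begin{equation}
  \label{Cech}
  0\to P\to\bigoplus_{|I|=1}P_I\to\dots\to\bigoplus_{|I|=r}P_I\to E\to0
\end{equation}
is exact, since its part preceding $E$ is the tensor product of the
exterior algebra on the $\theta_j$ with the complexes
$\F[x_i]\to\F[x_i^{\pm1}]$. (If $r=0$, then $E=P$.)

The order is at most $n-r$ on $E$, and this value is attained only on
the line spanned by
\[
  \omega=\frac{\theta_1\cdots\theta_n}{x_1\cdots x_r} .
\]
By \eqref{dimension}, $\omega$ has degree $d-r$. Let $\int:E\to\F$ be
the coefficient of $\omega$ in the basis of monomials. It vanishes on
the image of each $\partial_\alpha$. Equation \eqref{parts} holds for
$w\in E$, and shows that
\begin{equation}
  \label{Stokes}
  \int(Q+\nabla)w=0 .
\end{equation}

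\begin{definition}
  Let $M$ be a module, with differential $\delta_M$, and let $N$ be one
  of the spaces $P_I$ or $E$. The complex of \textbf{Laurent cochains}
  is
  \[
    \CC(N,M)=\bigl(N\ho M,\ \delta_M+Q+\tau\bigr) .
  \]
\end{definition}

The operators $Q$ and $\tau$ are defined on $N\ho M$ because the sums
are bounded below in order, and the differential has square zero by
\eqref{MC}. Note that the order of the pole along $x_i=0$ need not be
bounded over the terms of such a sum. The homotopies constructed below
require this.

By \eqref{cochains}, $\CC(P,M)=\RHom_U(\F,M)$. Since the order is
bounded above on $E$, we have $E\ho M=E\otimes M$, and hence
\begin{equation}
  \label{tensor}
  \CC(E,M)=\CC(E,U)\otimes_UM .
\end{equation}

Let $\kappa$ be multiplication by the odd element
$\sum_\alpha z_\alpha\otimes e_\alpha$ of the graded commutative
algebra $P\otimes SL$. It has square zero, and raises both order and
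weight by $1$.

\begin{lemma}
  \label{transfer}
  Let $U\otimes W$ be the free module on a graded vector space
  $W$. There is a contraction of $\CC(N,U\otimes W)$ onto
  $N\ho(SL\otimes W)$, with differential
  \[
    \kappa+D'+D'' ,
  \]
  where $D'$ raises order by exactly $1$ and does not raise the weight,
  and $D''$ raises order by at least $2$.
\end{lemma}
\begin{proof}
  The differential of $SL$ vanishes, since $L$ is minimal. Applying
  \eqref{PBWL} in each order, we contract $N\ho(U\otimes W)$, with the
  differential of $U$ alone, onto $N\ho(SL\otimes W)$. Now perturb by
  $Q+\tau$. The operator $(Q+\tau)h_*$ raises order, so the geometric
  series for $(1+(Q+\tau)h_*)^{-1}$ converges. The transferred
  differential is
  \[
    f_*\bigl(1+(Q+\tau)h_*\bigr)^{-1}(Q+\tau)g .
  \]
  Its component of order $1$ is $Q_2+f_*\tau_1g$. The operator $Q_2$
  preserves the weight, and $f_*\tau_1g-\kappa$ does not raise it, by
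  Lemma~\ref{weight}.
\end{proof}

\begin{lemma}
  \label{invertible}
  Let $\eta$ be an operator on $N\otimes SL$ that lowers both order and
  weight by exactly $1$. Then $1+(D'+D'')\eta$ is invertible on
  $N\ho(SL\otimes W)$.
\end{lemma}
\begin{proof}
  The operator $D'\eta$ preserves each space $N_j\otimes SL\otimes W$,
  and is locally nilpotent there, since it lowers the weight. Hence
  $1+D'\eta$ has an inverse that preserves order. We have
  \[
    1+(D'+D'')\eta=(1+D'\eta)\bigl(1+(1+D'\eta)^{-1}D''\eta\bigr) ,
  \]
  and the second factor is invertible because $D''\eta$ raises order.
\end{proof}

\begin{proposition}
  \label{acyclic}
  If $I$ is not empty and $M$ is the free module on a complex $W$, then
  $\CC(P_I,M)$ is acyclic.
\end{proposition}
\begin{proof}
  Since $W$ is homotopy equivalent to its cohomology, we may assume
  that its differential vanishes. Choose $i\in I$, and let
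  \[
    \eta=x_i^{-1}\,\frac{\partial}{\partial e_i} .
  \]
  As $e_i$ is odd, $\eta^2=0$ and $\kappa\eta+\eta\kappa=1$. Thus
  $\eta$ contracts $(P_I\ho(SL\otimes W),\kappa)$ onto zero. By
  Lemma~\ref{invertible}, this contraction may be perturbed by
  $D'+D''$, and the result follows from Lemma~\ref{transfer}.
\end{proof}

\begin{proposition}
  \label{residue}
  The map $\Phi(w\otimes u)=\bigl(\int w\bigr)\,\widehat\nabla(u)$ is a
  quasi-isomorphism of right modules
  \[
    \Phi:\CC(E,U)\longrightarrow s^{r-d}\,\F_\nabla ,
  \]
  and $\CC(E,U)$ is semifree.
\end{proposition}
\begin{proof}
  Since $\widehat\nabla:U\to\F$ is a morphism of dg algebras taking
  $\tau$ to $\nabla$, the map $1\otimes\widehat\nabla$ is a morphism of
  complexes from $\CC(E,U)$ to $(E,Q+\nabla)$. By \eqref{Stokes},
  $\Phi$ is a morphism of complexes, and it is clearly right linear.

  The complex $(E\otimes SL,\kappa)$ is a tensor product, with one
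  factor for each coordinate. The factor belonging to an even
  coordinate $x$, with corresponding basis vector $e$, has basis
  $x^{-a}$, $x^{-a}e$, $a\ge1$. Its differential takes $x^{-a}$ to
  $x^{1-a}e$ for $a\ge2$, and its cohomology is spanned by
  $x^{-1}$. The factor belonging to an odd coordinate $\theta$ has
  basis $e^a$, $\theta e^a$, $a\ge0$. Its differential takes $e^a$ to
  $\theta e^{a+1}$, and its cohomology is spanned by $\theta$.

  Hence $(E\otimes SL,\kappa)$ contracts onto the line spanned by
  $\omega\otimes1$. Since $\kappa$ is homogeneous, the homotopy may be
  chosen to lower both order and weight by $1$. By
  Lemmas~\ref{transfer} and~\ref{invertible}, $\CC(E,U)$ is homotopy
  equivalent to a one-dimensional complex. The element
  $\omega\otimes1\in\CC(E,U)$ is a cocycle, because $\omega$ has the
  largest possible order, and $\Phi(\omega\otimes1)=1$. Therefore
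  $\Phi$ is a quasi-isomorphism.

  The submodules $\bigoplus_{j\ge n-r-k}E_j\otimes U$, $k\ge0$, exhaust
  $\CC(E,U)$, and their successive quotients are sums of shifts of
  $U$. Thus $\CC(E,U)$ is semifree.
\end{proof}

The sequence \eqref{Cech} splits in each order, so it remains exact
when we apply $-\ho M$. Its maps commute with $Q$ and with
multiplication by $P$, so the result is an exact sequence of
complexes. Let
\[
  T(M)=\bigoplus_{I\subset\{1,\dots,r\}}s^{-|I|}\,\CC(P_I,M)
\]
be the total complex of the part preceding $\CC(E,M)$. There are
morphisms of complexes, natural in $M$,
\begin{equation}
  \label{zigzag}
  s^{-r}\,\CC(E,M)\longleftarrow T(M)\longrightarrow\CC(P,M) .
\end{equation}
The left arrow is a quasi-isomorphism, by exactness. The right arrow is
the projection to the term $I=\emptyset$. Its kernel has a finite
filtration whose quotients are sums of shifts of the complexes
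$\CC(P_I,M)$ with $I\ne\emptyset$. In view of \eqref{tensor} and
Propositions~\ref{acyclic} and~\ref{residue}, we arrive at Poincar\'e
duality.

\begin{theorem}
  \label{duality}
  Let $L$ be a minimal \Linf-algebra of finite dimension. For every
  module $M$, the diagram \eqref{zigzag} defines a natural morphism
  \[
    s^{-d}\,\F_\nabla\Lo_UM\longrightarrow\RHom_U(\F,M) .
  \]
  It is an isomorphism if $\CC(P_I,M)$ is acyclic for all
  $I\ne\emptyset$, and in particular if $M$ is free.
\end{theorem}

\section{The dualizing complex of an \Linf-algebra}

We now take for $M$ the modules $U$ and $(U\otimes U)_{\ad}$. The
passage from the one-sided to the two-sided statement follows the
argument of Brown and Zhang \cite{BZ} for noetherian Hopf algebras.

\begin{theorem}
  \label{main}
  Let $L$ be an \Linf-algebra with finite-dimensional cohomology, of
  formal dimension $d$, and let $U=\Omega CL$. There are isomorphisms
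  \[
    \RHom_U(\F,U)\cong s^{-d}\,\F_\nabla ,\qquad
    \RHom_{U^e}(U,U\otimes U)\cong s^{-d}\,U_\nabla ,
  \]
  in the derived categories of right modules and of bimodules
  respectively. If $L$ is finite-dimensional, minimal or not, $\nabla$
  may be replaced by $\Div Q$.
\end{theorem}
\begin{proof}
  The quasi-isomorphism \eqref{minimal} induces equivalences of derived
  categories. It intertwines the automorphisms $\sigma_\nabla$ of its
  source and target, by the definition of $\nabla$. We may therefore
  assume that $L$ is minimal.

  Take $M=U$ in Theorem~\ref{duality}. By naturality, the arrows of
  \eqref{zigzag} are morphisms of right modules. Together with
  Proposition~\ref{residue}, this gives the first isomorphism.

  Next, take $M=(U\otimes U)_{\ad}$, formed from the outer bimodule
  structure. It is the tensor product of the module $U$ with another
  module, so by Lemma~\ref{free} it is free on the complex
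  $1\otimes U$. The inner bimodule structure commutes with the action
  of $U$, and hence with the arrows of \eqref{zigzag}. By
  \eqref{adjoint} and Theorem~\ref{duality}, there is an isomorphism of
  bimodules
  \[
    \RHom_{U^e}(U,U\otimes U)\cong s^{-d}\,\F_\nabla\otimes_UM .
  \]
  The map sending $w$ to the class of $1\otimes w$ is an isomorphism of
  left modules from $U$ to $\F_\nabla\otimes_UM$. If $u$ is a
  generator, then in this quotient we have
  \[
    \widehat\nabla(u)\,(1\otimes w)=u\otimes w-(-1)^{|u||w|}\,1\otimes wu .
  \]
  The scalar $\widehat\nabla(u)$ vanishes unless $|u|=0$. Hence the
  inner right action is
  \[
    (1\otimes w)\cdot u=(-1)^{|u||w|}\,u\otimes w
    =1\otimes w\,\sigma_\nabla(u) ,
  \]
  and this gives the second isomorphism.

  The last assertion follows from Lemmas~\ref{invariance}
  and~\ref{characters}.
\end{proof}

If $L$ is a dg Lie algebra, $\Omega CL$ is quasi-isomorphic to $UL$, so
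the theorem describes the dualizing complex of the usual enveloping
algebra. If $L$ is an ordinary Lie algebra with structure constants
$c^k_{ij}$, then $Q\theta_k=-\frac12\sum c^k_{ij}\theta_i\theta_j$ and
$\nabla=\sum c^k_{jk}\theta_j$, and we recover the trace of the adjoint
representation.

Lazarev and Tang define the derived dual of a comodule as the homotopy
limit of the linear duals of its finite-dimensional subcomodules. Koszul
duality is an equivalence between the derived category of $U$ and the
coderived category of $CL$, and it carries $\RHom_U(-,U)$ to the
derived dual (Booth, Chuang and Lazarev \cite[Proposition~3.11]{BCL};
see \cite[\S2]{LT}). It is given by the twisted tensor product with
$CL$. It therefore takes $\F$ to $CL$, and $\F_\chi$ to the comodule
$CL^{[\chi]}$ obtained by twisting the differential of $CL$ by
$\chi$. Theorem~\ref{main} thus yields their conjecture.

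\begin{corollary}
  \label{comodule}
  If $L$ is a finite-dimensional \Linf-algebra, the derived dual of
  $CL$ as a comodule over itself is $s^{-d}\,CL^{[\Div Q]}$.
\end{corollary}

An augmented dg algebra is called Gorenstein in \cite{BCL,LT} if its
dualizing complex is a shift of the trivial module. By
Lemma~\ref{characters}, we have the following criterion.

\begin{corollary}
  \label{unimodular}
  If $H(L)$ is finite-dimensional, the following are equivalent:
  \begin{enumerate}
  \item $L$ is unimodular;
  \item $U$ is Gorenstein;
  \item $\RHom_{U^e}(U,U\otimes U)$ is isomorphic to a shift of $U$.
  \end{enumerate}
\end{corollary}

Here is an example in which the higher components of $\nabla$
matter. Take coordinates $x$, $\theta$ and $\psi$ of degrees $0$, $1$
and $-1$, with
\[
  Qx=\theta x^2 ,\qquad Q\theta=0 ,\qquad Q\psi=x^3+3\theta x\psi .
\]
The only nonzero bracket is trilinear, so the graded Lie algebra $H(L)$
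is abelian. We have $d=1$ and $\nabla=2\theta x-3\theta x=-\theta x$.
Since exact elements have order at least $3$, $L$ is not unimodular.

The quotient of $A$ by the ideal $(\psi,x^3)$ has the same cohomology
as $A$, for both $Q$ and $Q+\nabla$, as one sees on filtering by
$\theta$. The cohomology of $Q$ has basis $1$, $x^2$, $\theta$,
$\theta x$. All products of the last three classes vanish, so untwisted
Poincar\'e duality fails. The cohomology of $Q+\nabla$ has basis
$\theta x^2$, $\theta$, $x^2$, $x$, and the coefficient of $\theta x^2$
in the product puts the two bases in duality.

\section{Application to perfect modules}

A module is perfect if it lies in the thick subcategory generated by
$U$. Equivalently, $\RHom_U(M,-)$ commutes with direct sums. In this
section, we determine the finite-dimensional perfect modules over a
minimal \Linf-algebra $L$ of finite dimension. The fibres that appear
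in the answer are analogues of those of Duflo and Serganova \cite{DS}.

Let $M$ be a finite-dimensional module, and let
$\tau_M\in A\otimes\End(M)$ be the image of $\tau$. Setting the odd
coordinates to zero, we obtain
\[
  q_j=Q\theta_j\big|_{\theta=0}\in\F[[x]] ,\qquad
  \Delta=\delta_M+\tau_M\big|_{\theta=0}\in\F[[x]]\otimes\End(M) .
\]
The element $Qx_i$ is odd, so it vanishes at $\theta=0$. It follows
from \eqref{MC} that $\Delta^2=0$ modulo $(q_1,\dots,q_n)$.

\begin{definition}
  A \textbf{Maurer--Cartan arc} of $L$ is a nonzero element $\gamma$ of
  $(tk[[t]])^r$, where $k$ is a finite extension of $\F$, such that
  $q_j(\gamma)=0$ for all $j$. The \textbf{fibre} $M_\gamma$ is the
  $\Z/2$-graded complex $k((t))\otimes M$, with differential
  $\Delta(\gamma)$.
\end{definition}

\begin{proposition}
  \label{arcs}
  The dg algebras $\CC(P_{\{i\}},\End(M))$, $1\le i\le r$, are all
  acyclic if and only if $M_\gamma$ is acyclic for every Maurer--Cartan
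  arc $\gamma$.
\end{proposition}
\begin{proof}
  Let $y_\ell=x_\ell/x_i$ for $\ell\ne i$, and let
  $\CO_i=\F[y]((x_i))$. The elements of $\CO_i$ are the sums
  $\sum_{j\ge j_0}w_j$, where $w_j\in\F[x][x_i^{-1}]$ has order
  $j$. Consider the $\Z/2$-graded algebra
  \[
    \CE_i=\CO_i[\theta_1,\dots,\theta_n]\otimes\End(M) ,
  \]
  with differential $D=Q+[\delta_M+\tau_M,-]$. Its elements that are
  homogeneous for the $\Z$-grading span $\CC(P_{\{i\}},\End(M))$. If
  $Db=1$ in $\CE_i$, the same equation holds for the component of $b$
  of degree $-1$. Thus $\CC(P_{\{i\}},\End(M))$ is acyclic if and only
  if $1$ is exact in $\CE_i$.

  Suppose that this holds for all $i$. Given an arc $\gamma$, choose
  $i$ such that $\gamma_i$ has the smallest valuation. Evaluation at
  $x=\gamma$, $\theta=0$ converges on $\CO_i[\theta]$. It annihilates
  $Qx_\ell$ and $Q\theta_j$, and hence the image of $Q$. It therefore
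  defines a morphism of dg algebras $\CE_i\to\End(M_\gamma)$, and
  $M_\gamma$ is contractible.

  Conversely, suppose that all of the fibres are acyclic. The ring
  $\CO_i$ is the Tate algebra in the variables $y_\ell$ over the field
  $\F((x_i))$. Each of its maximal ideals is the kernel of evaluation
  at a point of the closed unit polydisc over a finite extension of
  this field \cite[\S7.1.1]{BGR}. Such an extension has the form
  $k((t))$. Hence each maximal ideal of $R=\CO_i/(q_1,\dots,q_n)$ is
  the kernel of evaluation at a Maurer--Cartan arc.

  It follows that the $\Z/2$-graded complex $(R\otimes M,\Delta)$ of
  finite free $R$-modules becomes acyclic modulo every maximal
  ideal. Over a local ring, such a complex is the sum of a contractible
  complex and a complex whose differential has entries in the maximal
  ideal, and in our case the second summand must vanish. The class of
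  $1$ in the cohomology of $R\otimes\End(M)$ thus vanishes in every
  localization at a maximal ideal, and so it is zero.

  In other words, there are an odd element $c$ and even elements $a_j$
  of $\CO_i\otimes\End(M)$ such that
  \[
    [\Delta,c]+\sum_jq_ja_j=1 .
  \]
  Let $b=c+\sum_j\theta_ja_j$. Then $Db$ equals $1$ modulo the
  nilpotent ideal generated by the $\theta_j$. Hence $Db$ is an
  invertible cocycle, and $D\bigl(b\,(Db)^{-1}\bigr)=1$.
\end{proof}

\begin{theorem}
  \label{perfect}
  A finite-dimensional module $M$ is perfect if and only if $M_\gamma$
  is acyclic for every Maurer--Cartan arc $\gamma$. In this case, for
  every module $M'$, there is a natural isomorphism
  \[
    \RHom_U(M,M')\cong s^{-d}\,\F_\nabla\Lo_U(M'\otimes M^*) .
  \]
\end{theorem}
\begin{proof}
  The functor $\CC(P_I,-)$ takes acyclic modules to acyclic complexes,
  by the perturbation lemma applied as in Lemma~\ref{transfer}. It also
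  commutes with cones. Hence the modules $M'$ for which
  $\CC(P_{\{i\}},M'\otimes M^*)$ is acyclic form a thick subcategory of
  the derived category. By Lemma~\ref{free} and
  Proposition~\ref{acyclic}, it contains $U$. If $M$ is perfect, it
  contains $M$, and the fibres of $M$ are acyclic by
  Proposition~\ref{arcs}.

  Conversely, suppose that the fibres are acyclic. If $i\in I$, the
  complex $\CC(P_I,\Hom(M,M'))$ is a right module over the acyclic dg
  algebra $\CC(P_{\{i\}},\End(M))$, and is therefore acyclic. The
  stated isomorphism follows from \eqref{adjoint} and
  Theorem~\ref{duality}. Its right-hand side commutes with direct sums,
  so $M$ is perfect.
\end{proof}

Call $L$ \emph{elliptic} if $\F[[x]]/(q_1,\dots,q_n)$ is
finite-dimensional. This holds if and only if there are no
Maurer--Cartan arcs: if the quotient has positive Krull dimension, it
maps onto a complete one-dimensional domain, whose normalization is a
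ring $k[[t]]$. For minimal models of simply connected spaces,
ellipticity is Halperin's criterion \cite{Halperin} for the cohomology
to be finite-dimensional.

Recall that $U$ is smooth if it is perfect as a bimodule. It is
Calabi--Yau, in the sense of Ginzburg \cite{Ginzburg}, if in addition
its bimodule dual is isomorphic to a shift of $U$.

\begin{corollary}
  Let $L$ be an \Linf-algebra with finite-dimensional cohomology. Then
  $\Omega CL$ is smooth if and only if $L_{\min}$ is elliptic. It is
  Calabi--Yau if and only if $L_{\min}$ is elliptic and $L$ is
  unimodular, and its Calabi--Yau dimension is then $d$.
\end{corollary}
\begin{proof}
  By \eqref{minimal}, we may assume that $L$ is minimal. If $U$ is
  smooth, then $\F=U\Lo_U\F$ is perfect, and the converse holds by
  \eqref{adjoint}. The fibres of $\F$ are one-dimensional, and so are
  never acyclic. By Theorem~\ref{perfect}, $\F$ is perfect exactly when
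  $L$ is elliptic. The remaining assertions follow from
  Corollary~\ref{unimodular} and Theorem~\ref{main}.
\end{proof}

For Lie superalgebras, the argument may be carried out without
completions, and it then bounds the projective dimension. For the
trivial module, the criterion that results is due to B{\o}gvad
\cite{Bogvad}. Its analogue in odd characteristic is due to Drupieski
and Kujawa \cite{DK}.

\begin{corollary}
  Let $\F$ be algebraically closed, let $L=L_0\oplus L_1$ be a
  finite-dimensional Lie superalgebra, and let $M$ be a
  finite-dimensional $L$-supermodule. Then $M$ has finite projective
  dimension over $UL$ if and only if $\ker(x|_M)=xM$ for every nonzero
  $x\in L_1$ with $[x,x]=0$. In this case, its projective dimension is
  at most $n=\dim L_0$.
\end{corollary}
\begin{proof}
  For such an element $x$, the algebra $UL$ is free over the exterior
  algebra on $x$. If $M$ has finite projective dimension, it is
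  therefore free over this exterior algebra, and $\ker(x|_M)=xM$.

  For the converse, let $M'$ be an $L$-supermodule, and consider the
  complexes $N\otimes\Hom(M,M')$ with differential $Q_2+\tau_1$, graded
  by order. For $N=P$, this is the Chevalley--Eilenberg complex, which
  computes $\Ext_{UL}(M,M')$. The equations $q_j(x)=0$ say that
  $[x,x]=0$, and $\Delta(x)$ is the action of $x$ on $M$.

  Repeat the second half of the proof of Proposition~\ref{arcs}, with
  $\F[x][x_i^{-1}]$ in place of $\CO_i$, using Hilbert's
  Nullstellensatz to describe the maximal ideals. It shows that $1$ is
  exact in $P_{\{i\}}\otimes\End(M)$. Hence $P_I\otimes\Hom(M,M')$ is
  acyclic for $I\ne\emptyset$, and \eqref{Cech} gives
  \[
    \Ext^j_{UL}(M,M')\cong H^{j-r}\bigl(E\otimes\Hom(M,M')\bigr) .
  \]
  The order is at most $n-r$ on $E$, so this vanishes for $j>n$.
\end{proof}

\end{document}
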